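\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Sec}{Sec}

\title{\textbf{Algebraic Identifiability of Gaussian Mixtures \\ by Hermite Interpolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We give a short elementary proof of the theorem of Am\'endola, Ranestad and Sturmfels on moment varieties of Gaussian mixtures. On the line, these varieties have the expected dimension because a nonzero polynomial with $k$ triple roots has degree at least $3k$. In dimension three and higher, the defect of the third order moments of two Gaussians is read off from one identity among cubic forms. Combined with known theorems on general points and general forms, the same two calculations determine the dimension for all bivariate mixtures and for all moment varieties of order three.
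\end{abstract}

\section{Introduction}

The moments $m_\alpha$ of order $\leq d$ of a distribution on $\RR^n$ are recorded by the element $\sum m_\alpha t^\alpha/\alpha!$ of the ring
$$ R \,=\, \CC[t_1,\ldots,t_n]/\langle t_1,\ldots,t_n\rangle^{d+1}. $$
They define a point in $\PP(R) = \PP^N$, where $N = \binom{n+d}{d}-1$. Write $S_j$ for the space of forms of degree $j$ in $t_1,\ldots,t_n$. The Gaussian with mean $\mu$ and covariance matrix $\Sigma$ gives the element $e^{L+Q}$, where $L = \mu^T t \in S_1$ and $Q = \frac12 t^T \Sigma t \in S_2$. A mixture of $k$ Gaussians, with weights $\lambda_i$ that sum to one, gives
\begin{equation} \label{eq:mix}
 \lambda_1 e^{L_1+Q_1} + \cdots + \lambda_k e^{L_k+Q_k}.
\end{equation}
The Zariski closure of these points in $\PP^N$ is the $k$th secant variety $\Sec_k(\G_{n,d})$ of the \emph{Gaussian moment variety} $\G_{n,d}$ of \cite{AFS}. Positive weights, real means and positive definite covariances are Zariski dense among complex parameters, so we may allow the latter without changing the closure.

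Put $g = \dim S_1 + \dim S_2 = n(n+3)/2$. Counting parameters gives
\begin{equation} \label{eq:exp}
 \dim \Sec_k(\G_{n,d}) \,\leq\, \min\{\, N,\; kg+k-1 \,\}.
\end{equation}
This bound is called the \emph{expected dimension}, and the variety is \emph{defective} if the inequality is strict. The mixture is \emph{algebraically identifiable} if a general point of the variety comes from finitely many parameter values, that is, if the dimension equals $kg+k-1$. The purpose of this note is to give a simple proof of the main theorem of Am\'endola, Ranestad and Sturmfels \cite[Theorem 1]{ARS}.

\begin{theorem} \label{thm:main}
For $n=1$, the bound \eqref{eq:exp} is attained for every $d$ and $k$. In particular, mixtures of $k$ univariate Gaussians are algebraically identifiable as soon as $d \geq 3k-1$. For $n \geq 3$, the dimension of $\Sec_2(\G_{n,3})$ is exactly two less than expected.
\end{theorem}

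In \cite{ARS}, the first part is derived from Terracini's classification of defective surfaces, intersection theory on a blow-up of $\PP^2$, and computations for $d \leq 8$. The second part uses a family of threefold scrolls and computer algebra for $n=3$. The univariate method was later extended to gamma and inverse Gaussian mixtures in \cite{HRSY}, and generic uniqueness of the Gaussian parameters for $d = 3k+2$ was obtained in \cite{LAR}.

Our proof computes the rank of the Jacobian of \eqref{eq:mix} by hand. For $n=1$, the idea is to differentiate first and then set all variances to zero. The Jacobian becomes the matrix of Hermite interpolation, which has full rank. For $d=3$, we divide by one of the Gaussians, and only cubic terms remain to be considered. The sole input from algebraic geometry is that, over $\CC$, the dimension of the image of a polynomial map is the maximal rank of its Jacobian.

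The ingredients have a history. The Jacobian calculation is an instance of Terracini's Lemma; see \cite{Blo} for its use with Gaussian moment forms. Behind our specialization lies the heat equation, which trades a derivative in the variance for two derivatives in the mean and is well known in the theory of mixtures \cite{HN}. The closest precedents we know concern a different surface, the tangent developable of the rational normal curve. Grosdos Koutsoumpelias and Wageringel \cite{GW} view it as the moment variety of first order local Dirac measures. They prove algebraic identifiability of their mixtures from $3k-1$ moments, and they use Hermite interpolation to recover weights. Torrance \cite[Section~5]{Tor} studies spans of its tangent planes by means of triple points on $\PP^1$. Our observation is that the same planes are tangent to $\G_{1,d}$ along the curve of variance zero.

The note is arranged as follows. Section 2 computes the Jacobian and proves the first part of Theorem~\ref{thm:main}. Section 3 proves the second part. Section 4, on which Theorem~\ref{thm:main} does not depend, applies the same calculations to two conjectures from \cite{ARS}.

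\section{Univariate Gaussians}

We start with the Jacobian, for arbitrary $n$. Let $P \subseteq R$ be the space spanned by the monomials of degree $\leq 2$.

\begin{lemma} \label{lem:T}
For all $L_1,\ldots,L_k \in S_1$ and $Q_1,\ldots,Q_k \in S_2$, the vector space
$$ T \,=\, P e^{L_1+Q_1} + \cdots + P e^{L_k+Q_k} \,\subseteq\, R $$
satisfies $\dim T - 1 \leq \dim \Sec_k(\G_{n,d})$, with equality for general $L_i$ and $Q_i$.
\end{lemma}

\begin{proof}
With the weights unconstrained, \eqref{eq:mix} is a polynomial map to $R$ whose image is dense in the affine cone over $\Sec_k(\G_{n,d})$. Its derivative in the direction $(\dot\lambda_i, \dot L_i, \dot Q_i)$ is
$$ \sum_{i=1}^k \bigl(\dot\lambda_i + \lambda_i \dot L_i + \lambda_i \dot Q_i\bigr)\, e^{L_i+Q_i}. $$
So the Jacobian has image $T$ whenever all $\lambda_i$ are nonzero. Its rank is at most the dimension of the cone at every point, and equal to it at a general point.
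\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $n=1$. Take $Q_i = 0$ and $L_i = \mu_i t$, with $\mu_1,\ldots,\mu_k$ distinct. Then $T$ is spanned by the $3k$ elements $e^{\mu_i t}$, $t e^{\mu_i t}$, $t^2 e^{\mu_i t}$. Their coefficients of $t^r/r!$, for $r = 0,\ldots,d$, form a $(d+1) \times 3k$ matrix with rows
\begin{equation} \label{eq:rows}
 \bigl(\, \mu_i^r,\;\; r\mu_i^{r-1},\;\; r(r-1)\mu_i^{r-2} \,\bigr)_{i=1,\ldots,k}.
\end{equation}
A linear combination of the first $\min\{d+1,3k\}$ rows, with coefficients $c_r$, equals
$$ \bigl(\, f(\mu_i),\; f'(\mu_i),\; f''(\mu_i) \,\bigr)_{i=1,\ldots,k}, \qquad \text{where } f(x) = \textstyle\sum_r c_r x^r. $$
If it vanishes, then $f$ has $k$ distinct triple roots and degree less than $3k$, so $f=0$. These rows are therefore independent. Lemma~\ref{lem:T} gives $\dim \Sec_k(\G_{1,d}) \geq \min\{d,3k-1\}$, and this is the bound in \eqref{eq:exp}.
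\end{proof}

\begin{example}
In Pearson's classical case $k=2$, $d=5$, the choice $\mu_1=0$, $\mu_2=1$ turns \eqref{eq:rows} into the confluent Vandermonde matrix
$$ \begin{pmatrix}
1&0&0&1&0&0\\
0&1&0&1&1&0\\
0&0&2&1&2&2\\
0&0&0&1&3&6\\
0&0&0&1&4&12\\
0&0&0&1&5&20
\end{pmatrix}. $$
Its determinant is $4$, so $\Sec_2(\G_{1,5}) = \PP^5$.
\end{example}

\begin{remark}
Variance zero is only a convenience. A common variance $\sigma^2$ multiplies $T$ by the unit $e^{\sigma^2t^2/2}$ of $R$. Hence the Jacobian has full rank at \emph{every} mixture with nonzero weights, distinct means and equal variances.
\end{remark}

\section{Multivariate Gaussians}

We turn to moments of order $d=3$, where $R = P \oplus S_3$. Let $L \in S_1$, $Q \in S_2$ and $p_j \in S_j$. Expanding the exponential shows that the cubic part of $(p_0+p_1+p_2)\,e^{L+Q}$ is
$$ L \cdot \bigl( p_2 + \tfrac12 p_1 L + p_0 Q + \tfrac16 p_0 L^2 \bigr) \,+\, Q \cdot p_1. $$
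Since $p_1$ and $p_2$ are arbitrary, we obtain
\begin{equation} \label{eq:cubic}
 P + P e^{L+Q} \,=\, P \,\oplus\, (L S_2 + Q S_1).
\end{equation}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Let $n \geq 3$ and $k=2$, and take general $L_i$ and $Q_i$. Then $L = L_1-L_2$ is nonzero and does not divide $Q = Q_1-Q_2$. Division by the unit $e^{L_2+Q_2}$ maps $T$ isomorphically onto the space \eqref{eq:cubic}. A product $Qp_1$ is divisible by $L$ only if $p_1$ is a scalar multiple of $L$, so $LS_2 \cap QS_1$ is the line spanned by $LQ$. Hence $\dim T = (g+1)+(g-1) = 2g$, and Lemma~\ref{lem:T} gives
$$ \dim \Sec_2(\G_{n,3}) \,=\, 2g-1. $$
The expected dimension is $2g+1$, because $N-(2g+1) = \frac16(n+1)(n+2)(n-3) \geq 0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The two lost parameters can also be seen directly.

\begin{remark}
We use cumulant coordinates, as in \cite{AFS} and, for equal covariances, in \cite{AAR}. An element of $R$ with constant term $1$ can be written uniquely as $e^a(1+b+c)$, with $a \in S_1$, $b \in S_2$, $c \in S_3$. For a mixture of two Gaussians, with $L$ and $Q$ as above, we have $a = \lambda_1L_1+\lambda_2L_2$ and $1+b+c = \lambda_1 e^{\lambda_2L+Q_1} + \lambda_2 e^{-\lambda_1L+Q_2}$. Thus
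$$ b \,=\, \lambda_1Q_1+\lambda_2Q_2+\tfrac12\lambda_1\lambda_2L^2, \qquad
 c \,=\, \lambda_1\lambda_2\, L \cdot \bigl(Q + \tfrac16(\lambda_2-\lambda_1)L^2\bigr). $$
Fix a general point of $\Sec_2(\G_{n,3})$, and prescribe general values for the first coordinates of the two means. Then $a$ determines the weights. If $n \geq 3$, the quadratic factor of $c$ is irreducible, so $c$ determines $L$ up to a scalar, and the prescribed values fix that scalar. The $L_i$ and $Q_i$ are now the unique solution of a linear system. If $n=2$, the three linear factors of $c$ give three solutions. This explains the fibers found by computation in \cite[Example 14 and Remark 15]{ARS}.
\end{remark}

\section{Towards a Classification}

A Gaussian analogue of the Alexander--Hirschowitz Theorem, as envisaged in \cite{ARS}, would list all defective triples $(n,d,k)$. Our two calculations reduce the cases $d=3$ and $n=2$ to known results.

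For $d=3$ we use the following case of a theorem of Hochster and Laksov \cite{HL}: the cubics in an ideal generated by $r$ general quadrics in $m$ variables form a space of dimension $\min\{rm, \binom{m+2}{3}\}$.

\begin{theorem} \label{thm:three}
Let $1 \leq k \leq n$ and $m = n-k+1$. The codimension of $\Sec_k(\G_{n,3})$ in $\PP^N$ is $\max\bigl\{0,\, \binom{m+2}{3} - (k-1)m \bigr\}$. For $k > n$ this variety fills $\PP^N$.
\end{theorem}

\begin{proof}
After dividing $T$ by a unit, we may assume that $L_k$ and $Q_k$ are zero and that the other forms are general. By \eqref{eq:cubic}, $R/T$ is the degree three part of
$$ \CC[t_1,\ldots,t_n]/\langle L_1,\ldots,L_{k-1},\,Q_1,\ldots,Q_{k-1} \rangle. $$
That part is zero if $k>n$. Otherwise the ring is a polynomial ring in $m$ variables modulo $k-1$ general quadrics. Now apply \cite{HL} and Lemma~\ref{lem:T}.
\end{proof}

Expanding $N - \binom{m+2}{3} + (k-1)m$ gives
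$\frac{k}{6}\bigl(k^2-3(n+4)k+3n(n+6)+23\bigr)-(n+2)$,
which is the dimension formula proposed in \cite[Conjecture 18]{ARS}.

For $n=2$ we replace Hermite interpolation by its planar analogue. The polynomials of degree $\leq d$ in $x,y$ that have multiplicity $\geq 3$ at $k$ general points form a space of dimension
\begin{equation} \label{eq:triple}
 \max\Bigl\{\,0,\; \tbinom{d+2}{2} - 6k \,\Bigr\},
\end{equation}
unless $(d,k)$ is $(3,2)$, $(4,2)$ or $(6,5)$. This result goes back to Hirschowitz \cite{Hir}. It is the multiplicity three case of \cite[Theorem 2.4 and Section 5]{CM}. From it we deduce \cite[Conjecture 2]{ARS}.

\begin{theorem} \label{thm:two}
For $n=2$, the bound \eqref{eq:exp} is attained for every $d$ and $k$.
\end{theorem}

\begin{proof}
Identify the dual of $R$ with the polynomials $f(x,y)$ of degree $\leq d$, by pairing $M \in R$ and $f$ to $(M(\partial_x,\partial_y)f)(0,0)$. If $M$ records the moments of a distribution, this number is the expectation of $f$. Hence $T^\perp$ consists of all $f$ such that
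\begin{equation} \label{eq:six}
 \bigl(\, \EE f,\; \EE f_x,\; \EE f_{xx},\; \EE f_{yy},\; \EE f_y,\; \EE f_{xy} \,\bigr)
\end{equation}
vanishes for each of the $k$ Gaussians. For a Gaussian with covariance zero, this says that $f$ has multiplicity $\geq 3$ at the mean. By Lemma~\ref{lem:T}, it suffices to find Gaussians, possibly degenerate, for which $T^\perp$ has dimension \eqref{eq:triple}. Point masses at general points do this outside the three exceptional cases.

The case $(d,k) = (3,2)$ is covered by Theorem~\ref{thm:three}.

For $(4,2)$, take the point mass at the origin, and the Gaussian with $x=1$ and $y$ standard normal. The first imposes six conditions, leaving the monomials of degrees $3$ and $4$. For the second, the values of \eqref{eq:six} on $x^3, x^4, xy^2, x^2y^2, x^2y, x^3y$ are
$$ \begin{matrix}
(1,3,6,0,0,0), & (1,4,12,0,0,0), & (1,1,0,2,0,0), \\
(1,2,2,2,0,0), & (0,0,0,0,1,2), & (0,0,0,0,1,3).
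\end{matrix} $$
These vectors are independent, so $\dim T^\perp = 15-12$, as required.

For $(6,5)$, take the four point masses at $(\pm1,\pm1)$, and the Gaussian with $x$ standard normal and $y=2$. The four points are projectively equivalent to four general points. By \eqref{eq:triple}, they leave a space of dimension four, so every $f \in T^\perp$ has the form
$$ f \,=\, c_0B^3 + c_1AB^2 + c_2A^2B + c_3A^3, \qquad A = x^2-1, \quad B = y^2-1. $$
Averaging over $x$ gives $c_0B^3+2c_2B+8c_3$. This must have a triple root at $y=2$, and hence, as a polynomial in $B$, at $B=3$. It has no $B^2$ term, so it is zero. Thus $f = c_1AB^2$, and $0 = \EE f_{xx} = 18c_1$. We conclude that $T^\perp = 0$.
\end{proof}

\end{document}
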